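\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Vassiliev invariants of $n$-hyperbolic knots]{Sharp bounds for the Vassiliev invariants of $n$-hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalfagianni and Lin asserted that the Vassiliev invariants of an $n$-hyperbolic knot vanish up to an order that grows like $\log_2 n$. They conjectured that a knot is $n$-hyperbolic for all $n$ exactly when it is $n$-trivial for all $n$. We show that the optimal order is $2$ for every $n$, and that the conjecture is false. For surfaces with bands attached in the standard cyclic order we find the exact replacement in order three: for $n\ge3$, the invariant $v_3$ takes precisely the values divisible by $2^{\lceil\log_2n\rceil-1}$. If the bands also form a pure braid, all invariants of order at most $n$ vanish, and this is sharp for even $n$.
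\end{abstract}

\maketitle

\section{Introduction}

We determine up to what order the Vassiliev invariants of a knot must vanish when half of a basis of a regular Seifert surface lies deep in the lower central series of the complement.

We need some terminology from \cite{KL}. Let $S$ be a Seifert surface made of a disc and $2g$ bands, whose cores give a symplectic basis $\gamma_1,\beta_1,\dots,\gamma_g,\beta_g$ of $H_1(S)$. The bands of $\gamma_i$ and $\beta_i$ form the $i$-th \emph{handle}. The surface is \emph{regular} if the bouquet of the cores is unknotted. It is \emph{$n$-hyperbolic} if in addition, for each $i$, once the first $i-1$ handles are removed, a push-off of $\gamma_i$ lies in the $(n+1)$-st term of the lower central series of the fundamental group of the complement. The knot $\partial S$ is then also called $n$-hyperbolic.

The main theorem of \cite{KL} (Theorems 1.1 and 4.2 there) asserts that the Vassiliev invariants of orders $\le l(n)$ vanish on $n$-hyperbolic knots, for a sequence with $l(n)>\log_2\frac{n-5}{144}$. Here invariants are normalized to vanish on the unknot. Conjecture 1.2 of \cite{KL} states that a knot is $n$-hyperbolic for all $n$ if and only if it is $n$-trivial for all $n$, that is, if and only if all its Vassiliev invariants vanish.

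It is natural to ask for the best possible $l(n)$. The answer shows that the theorem of \cite{KL} is not correct as stated. Write the Jones polynomial as
\[
V_K(e^h)=1-3v_2(K)h^2-6v_3(K)h^3+O(h^4).
\]
Then $v_2$ and $v_3$ are the usual integer-valued invariants of orders two and three, and $v_2$ is the coefficient of $z^2$ in the Conway polynomial.

\begin{theo}\label{A}
For every $k\in\Z$ there is a Seifert surface of genus three that is $n$-hyperbolic for all $n$ and whose boundary has $v_3=2k$. Thus Conjecture 1.2 of \cite{KL} is false. For each $n\geq1$, the largest $l$ such that the invariants of orders $\le l$ vanish on all $n$-hyperbolic knots is $l=2$.
\end{theo}

These surfaces satisfy all the conventions of \cite{KL}. They do use the fact that a symplectic basis does not prescribe the order of the bands around the disc. Call $S$ \emph{standard} if the four feet of each handle are consecutive on the boundary of the disc. This is automatic in genus one. Restricting to standard surfaces does not improve $l$, but it changes the values of $v_3$. A logarithm does appear, as the exponent of a power of two that divides the invariant. Let
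\[
d_n=2^{\lceil\log_2 n\rceil-1}\qquad(n\ge2)
\]
be the least power of two that is at least $n/2$.

\begin{theo}\label{B}
Let $n\ge3$. If $K$ bounds a standard $n$-hyperbolic surface, of any genus, then $d_n$ divides $v_3(K)$. Conversely, every multiple of $d_n$ is the value of $v_3$ on the boundary of an $n$-hyperbolic surface of genus one.
\end{theo}

In particular, $v_3(K)=0$ if $K$ bounds a standard $n$-hyperbolic surface for every $n$, but no single value of $n$ forces this.

One more hypothesis gives a vanishing theorem, with a linear bound in place of the logarithmic one. We call $S$ \emph{braided} if the cores of its bands form a pure braid, in the sense made precise in \S3.1.

\begin{theo}\label{C}
If $K$ bounds a standard, braided, $n$-hyperbolic surface, then its Vassiliev invariants of orders $\le n$ vanish. For every even $n\ge2$, some such knot has a non-zero invariant of order $n+1$.
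\end{theo}

Neither of the two added hypotheses can be dropped: the examples in Theorem \ref{A} are braided, and those in Theorem \ref{B} are standard.

The paper is organized as follows. In \S2 we collect the facts about string links that we use. In \S3 we encode a surface by the string link of its bands, compute the low order terms of the Jones polynomial of its boundary, and prove Theorem \ref{A}. In \S4 we prove Theorems \ref{B} and \ref{C}. Theorem \ref{B} reduces to a statement about rational tangles. Both halves of that statement lead to one question about the free group of rank two: which words are unchanged, modulo a given term of the lower central series, when the generators are inverted? For the divisibility, the free group is the group of the tangle and the inversion comes from a rotation. For the examples, it is the pure mapping class group of the four-punctured sphere and the inversion comes from a reflection.

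The relation between commutators and Vassiliev invariants goes back to Stanford \cite{S}, and the vanishing statement in Theorem \ref{C} is a short application of his theorem. The notion of $n$-hyperbolicity was introduced in \cite{KL0}. Vanishing theorems and characterizations in terms of embedded gropes and claspers are due to Conant \cite{C}, Habiro \cite{Ha} and Conant--Teichner \cite{CT}; our examples do not affect them. The closest precedent for our computation of $v_3$ is Ohtsuki's formula for the $2$-loop polynomial of a genus one knot in terms of its band tangle (\cite[Theorem 3.1]{O}; see also \cite{I}). That formula already has a term for an order two invariant of the pair of bands. Proposition \ref{formula} isolates the corresponding term in any genus.

\section{String links and their invariants}

We write $[a,b]=aba^{-1}b^{-1}$, $G^{(1)}=G$ and $G^{(k+1)}=[G^{(k)},G]$. If $I$ is the augmentation ideal of $\Z[G]$ and $w\in G^{(k)}$, then $w-1\in I^k$.

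String links lie in $D^2\times[0,1]$ and are framed, with framing zero unless another is given. Longitudes are taken with the framing. We write $\mathbf 1$ for the trivial string link and $A_{ij}$ for the usual pure braid generators. The reflection of $L$ in $D^2\times\{\frac12\}$, oriented upwards, is $\bar L$. The sublink formed by strands $i$ and $j$ is $L_{ij}$.

We use the following properties of Milnor's invariants \cite{Mi,HL,BN}. For zero framings, the invariants of length $\le k$ whose last index is $i$ vanish if and only if the $i$-th longitude lies in the $k$-th term of the lower central series of the group of the complement. This condition is preserved by products. The first non-vanishing invariants are cyclically symmetric, and change sign under $L\mapsto\bar L$. All invariants of $L\bar L$ vanish. An invariant of length $k$ is of finite type, of order at most $k-1$.

Let $\g=\mathfrak{sl}_2(\C)$. Let $e_1,e_2,e_3$ be the Pauli matrices divided by $\sqrt2$. They are orthonormal for the trace form, and
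\begin{equation}\label{pauli}
[e_a,e_b]=\sqrt{-2}\,\sum_c\epsilon_{abc}e_c,\qquad
\sum_{a,b}[e_a,e_b]\otimes[e_a,e_b]=-4\sum_ce_c\otimes e_c.
\end{equation}
A Jacobi diagram on $m$ strands determines an element of $U(\g)^{\otimes m}$, which we also call a diagram. The chord joining strands $i$ and $j$ gives $t_{ij}=\sum_ae_a^{(i)}e_a^{(j)}$. A connected diagram of degree $d$ has at most $d+1$ legs, and at most $d$ if its graph contains a cycle. The invariant tensors in $\g$, $\g^{\otimes2}$ and $\g^{\otimes 3}$ are, respectively, zero, the multiples of $\sum e_a\otimes e_a$, and the multiples of $\sum\epsilon_{abc}\,e_a\otimes e_b\otimes e_c$.

Let $Z(L)\in U(\g)^{\otimes m}[[h]]$ be the framed Kontsevich integral, defined with an even associator and evaluated in $\g$, with degree $d$ weighted by $h^d$. We need three facts about it. The first two are in \cite{LM1,LM2}. The third is part of the theorem of Habegger and Masbaum \cite{HM}.

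\begin{itemize}
\item[(Z1)] $Z$ is multiplicative, and deleting a strand corresponds to applying the counit. The coefficient of $h^d$ in $\log Z(L)$ is a combination of connected diagrams of degree $d$. Also $\log Z(A_{ij})=ht_{ij}+O(h^2)$.
\item[(Z2)] The Kontsevich integral is compatible with composing tangles and with doubling and reversing strands. For a knot $K$ with framing $f$, its trace in $\C^2$, divided by that of the zero-framed unknot, is $e^{3fh/4}V_K(e^{\pm h})$. The sign is a convention, and affects only the sign of $v_3$.
\item[(Z3)] Suppose that the framings of $L$ and its Milnor invariants of length $\le k$ vanish. Then for $d<k$ the coefficient of $h^d$ in $\log Z(L)$ is a combination of connected diagrams of degree $d$ that contain a cycle.
\end{itemize}

The \emph{plat closure} of a two-strand string link $T$ is the knot obtained by joining the two top ends and the two bottom ends. Let $\nu(T)$ be the value of $v_2$ on this knot. It is an invariant of order two, studied in \cite{Me}.

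\section{Seifert surfaces}

\subsection{Generalities}
Let $S$ be a Seifert surface consisting of a disc $D$ and $2g$ bands. Joining the ends of the cores to the center of $D$ gives a spine with circles $\gamma_1,\beta_1,\dots,\gamma_g,\beta_g$. We always assume that these form a symplectic basis of $H_1(S)$. Thus the feet of $\gamma_i$ alternate with those of $\beta_i$ on $\partial D$, and no other two bands have alternating feet.

Let $S_i$ be $S$ with its first $i-1$ handles removed. The group $\pi_1(S^3\smallsetminus S_i)$ is the quotient of $\pi_1(S^3\smallsetminus S)$ by the normal closure of the meridians of the removed bands.

\begin{defi}\label{hyp}
The surface $S$ is \emph{$n$-hyperbolic} if the spine is isotopic to a planar bouquet and, for each $i$, there is a sign $\epsilon_i$ such that the push-off $\gamma_i^{\epsilon_i}$ lies in $\pi_1(S^3\smallsetminus S_i)^{(n+1)}$.
\end{defi}

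This is Definition 4.1 of \cite{KL}, with the normalizations made after Corollary 4.3 there: the whole symplectic basis lies in the regular spine, and the dual generators are the meridians of the bands.

Thicken $D$ to a ball, and let $B$ be the closure of the complementary ball. The cores of the bands form a tangle in $B$, whose complement has the same fundamental group as $S^3\smallsetminus S$. The spine is the union of this tangle with the cone on its endpoints. So it is isotopic to a planar bouquet exactly when the tangle is \emph{trivial}, meaning that a homeomorphism of balls, not necessarily fixed on the boundary, takes it to $\mathbf1$. Pure braids are trivial tangles, and so are subtangles of trivial tangles. Trivial tangles with two strands are called \emph{rational}.

Join the two ends of $\gamma_i$ by a chord in the hemisphere of $\partial B$ on the side $\epsilon_i$ of $D$. Join the ends of $\beta_i$ by a chord in the other hemisphere. These $2g$ chords are disjoint. Identify $B$ with $D^2\times[0,1]$ so that they become the usual closing arcs, which run from a bottom endpoint to the front of the cylinder, up the side, and back to the top endpoint. We can do this with the strands in any prescribed order. The bands now give a framed string link $L$, and \emph{the longitude of the strand $\gamma_i$ is freely homotopic to $\gamma_i^{\epsilon_i}$}. We say that $S$ is \emph{braided} if $L$ is a pure braid for some such identification.

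Conversely, fix the disc, the feet and the identification. Then every framed string link $L$ with $2g$ strands determines a surface. We denote its boundary by $K(L)$. A strand is \emph{split} if it has framing zero and, together with its closing arc, bounds a disc in $B$ that misses the other strands. The next two lemmas are well known.

\begin{lem}\label{alex}
If $n\ge1$, an $n$-hyperbolic knot has trivial Alexander polynomial. Hence its invariants of orders $\le2$ vanish.
\end{lem}

\begin{proof}
Let $M$ be the Seifert matrix. Either the row or the column of $\gamma_1$ is zero. Since $M-M^T$ is the intersection form, the other one has a single non-zero entry, equal to $\pm1$, in the position of $\beta_1$. Expanding $\det(t^{1/2}M-t^{-1/2}M^T)$ along this row and column gives the same determinant for $S_2$. The first claim follows by induction. The second follows because $v_2$ generates the invariants of order $\le 2$.
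\end{proof}

\begin{lem}\label{remove}
Suppose that the four feet of a handle are consecutive and that one of its two strands is split. Then removing the handle does not change the isotopy class of the boundary.
\end{lem}

\begin{proof}
An arc in $D$ cuts $S$ into a punctured torus containing the handle and a copy $S'$ of the surface without it. The circle of the split strand bounds a disc whose interior misses $S$. Compressing along this disc turns the punctured torus into a disc, attached to $S'$ along an arc.
\end{proof}

\subsection{The Jones polynomial of the boundary}
The knot $K(L)$ is obtained by doubling each strand of $L$, reversing one copy, and closing up by a fixed tangle. The framing given by the surface is zero. By (Z2), there is a $\C[[h]]$-linear map $\Phi$, defined on series of diagrams, such that
\[
\Phi(Z(L))=V_{K(L)}(e^{\pm h}).
\]
Its reduction $\Phi_0$ modulo $h$ is computed as follows. Move each leg of a diagram to one of the two edges of its band, with a factor $-1$ if that edge runs against the core. Multiply the elements of $\g$ on the legs in their order along the knot, and take $\frac12\tr$. Then sum over all choices of edges.

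Suppose for instance that a handle has consecutive feet and exactly one leg on each band, carrying $e$ and $e'$. The knot runs along the two bands alternately, so this handle contributes the factor
\begin{equation}\label{handle}
\pm(ee'-ee'-e'e+ee')=\pm[e,e'].
\end{equation}

\begin{lem}\label{legs}
$\Phi_0$ vanishes on diagrams with one, two or three legs.
\end{lem}

\begin{proof}
Each leg has two possible positions on the knot, counted with opposite signs. So a summand that does not depend on the position of some leg contributes zero. Now use the list of invariant tensors in \S2. With one leg the tensor is zero. With two legs the trace does not depend on the positions. With three legs, at positions $p_1,p_2,p_3$ measured from a base point, the trace is a constant times the sign of their cyclic order. This sign equals
\[
\operatorname{sgn}(p_2-p_1)+\operatorname{sgn}(p_3-p_2)+\operatorname{sgn}(p_1-p_3),
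\]
and each of its terms omits one position.
\end{proof}

\begin{pro}\label{formula}
Suppose that $L$ is a trivial tangle and that its first longitude lies in $\pi_1(B\smallsetminus L)^{(4)}$. Let $L'$ be obtained by replacing the first strand with a split one. Then
\[
v_3(K(L))-v_3(K(L'))=\pm\sum_{j>1}c_j\,\nu(L_{1j}),
\qquad
c_j=\frac{d}{dk}\Big|_{k=0}v_2\bigl(K(A_{1j}^kL')\bigr).
\]
The numbers $c_j$ are integers. In genus one, with zero framings, $c_2=\pm1$.
\end{pro}

\begin{proof}
Inserting $A_{1j}^k$ adds $\pm k$ to the entries $(1,j)$ and $(j,1)$ of the Seifert matrix. So the Conway polynomial has coefficients in $\Z[k]$, and $c_j\in\Z$. In genus one $v_2$ is the determinant of the Seifert matrix. With zero framings this is $-k(k\pm1)$, which gives $c_2=\pm1$.

The string link $L\overline{L'}$ has zero framings. We claim that its Milnor invariants of length $\le4$ vanish. Those that do not involve the index $1$ vanish because $L$ and $L'$ agree after the first strand is deleted. Those with last index $1$ vanish by the hypothesis on the longitude. Cyclic symmetry of the first non-vanishing invariants now proves the claim.

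Apply (Z3) to both factors of $Z(L)Z(L')^{-1}=Z(L\overline{L'})\,Z(L'\overline{L'})^{-1}$. We obtain
\begin{equation}\label{ZL}
Z(L)=\Bigl(1+h^2\sum_{i\le j}a_{ij}t_{ij}+h^3\omega+O(h^4)\Bigr)Z(L'),
\end{equation}
where the $a_{ij}$ are numbers and $\omega$ is a combination of diagrams with two or three legs. Deleting the first strand shows that $a_{ij}=0$ for $i>1$. Deleting all the other strands shows that $a_{11}=0$, since the first strand is unknotted.

To find $a_{1j}$, keep only strands $1$ and $j$ and take plat closures. The two closures have the same framing, and that of $L'_{1j}$ is unknotted. One strand is reversed in the closure, so $t_{1j}$ evaluates to $-\frac12\sum_a\tr(e_a^2)=-\frac32$ modulo $h$. Comparing coefficients of $h^2$ gives $-3\nu(L_{1j})=-\frac32a_{1j}$. Thus $a_{1j}=2\nu(L_{1j})$.

Now apply $\Phi$ to \eqref{ZL}. By Lemma \ref{legs},
\begin{equation}\label{diff}
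\Phi(Z(L))-\Phi(Z(L'))=2h^2\sum_{j>1}\nu(L_{1j})\,\Phi\bigl(t_{1j}Z(L')\bigr)+O(h^4).
\end{equation}
By (Z1), $\log Z(A_{1j})=ht_{1j}+h^2\omega_j+O(h^3)$, where $\omega_j$ is a combination of diagrams with at most three legs. Differentiate $\Phi\bigl(Z(A_{1j})^kZ(L')\bigr)$ at $k=0$, and use Lemma \ref{legs} again. This gives
\[
-3c_jh^2=h\,\Phi\bigl(t_{1j}Z(L')\bigr)+O(h^3).
\]
So the right side of \eqref{diff} is $-6h^3\sum_j c_j\nu(L_{1j})+O(h^4)$.
\end{proof}

\subsection{An example}
\begin{proof}[Proof of Theorem \ref{A}]
Attach three handles to $D$, with feet in the cyclic order
\[
\gamma_1,\ \beta_1,\ (\gamma_2,\beta_2,\gamma_2,\beta_2),\ \gamma_1,\ \beta_1,\ (\gamma_3,\beta_3,\gamma_3,\beta_3).
\]
The six circles form a symplectic basis. The boundary runs, in this order, along one edge of $\beta_1$, the whole third handle, one edge of $\gamma_1$, the other edge of $\beta_1$, the whole second handle, and the other edge of $\gamma_1$.

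Order the strands as $\gamma_1,\beta_1,\gamma_2,\gamma_3,\beta_2,\beta_3$, and let
\[
Y=[A_{23},A_{34}],\qquad L=Y\!A_{56}^k.
\]
Thus $\beta_1,\gamma_2,\gamma_3$ are linked as Borromean rings, $\beta_2$ and $\beta_3$ link $k$ times, and $\gamma_1$ is split. Since $L$ is a pure braid, the surface is regular. The longitude of $\gamma_1$ is trivial. When the first handle is removed, $Y$ becomes trivial and $\gamma_2,\gamma_3$ become split. So the surface is $n$-hyperbolic for every $n$.

The knots $K(\mathbf1)$, $K(Y)$ and $K(A_{56}^k)$ are trivial. Indeed, in each case $\gamma_2$ or $\beta_2$ is split, so Lemma \ref{remove} removes the second handle. This leaves the trivial string link. The same lemma then removes the third handle, and finally the first. Therefore
\begin{align*}
\Phi(Z(L))-1&=\Phi\bigl((Z(Y)-1)(Z(A_{56})^k-1)\bigr)\\
&=kh^3\,\Phi_0\bigl([t_{23},t_{34}]\,t_{56}\bigr)+O(h^4).
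\end{align*}

Up to sign, $[t_{23},t_{34}]\,t_{56}$ is the sum over $a,b,c$ of the tensors with $[e_a,e_b]$ on $\beta_1$, $e_a$ on $\gamma_2$, $e_b$ on $\gamma_3$, and $e_c$ on both $\beta_2$ and $\beta_3$. By \eqref{handle}, the second and third handles contribute $H_2=[e_a,e_c]$ and $H_3=[e_b,e_c]$, up to fixed signs. Put $E=[e_a,e_b]$. The two edges of $\beta_1$ give $\tr(EH_3H_2)-\tr(H_3EH_2)$. Hence
\[
\Phi_0\bigl([t_{23},t_{34}]\,t_{56}\bigr)=\pm\frac12\sum_{a,b,c}\tr\Bigl(\bigl[[e_a,e_b],[e_b,e_c]\bigr]\,[e_a,e_c]\Bigr).
\]
A term is zero unless $a,b,c$ are distinct. By \eqref{pauli}, each of the six remaining terms equals $-(\sqrt{-2})^4=-4$. So the value is $\pm12$, and $v_3(K(L))=\pm2k$, with a sign independent of $k$.

The statement about the optimal $l$ follows from this and Lemma \ref{alex}.
\end{proof}

\section{Commutators and the invariant of order three}

\subsection{Reduction to rational tangles}
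Theorem \ref{B} will follow from the next proposition.

\begin{pro}\label{rational}
Let $n\ge2$. Consider the two-strand string links $T$ that are rational tangles and whose first longitude lies in $\pi_1(B\smallsetminus T)^{(n+1)}$. The set of values of $\nu$ on them is $d_n\Z$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{B}, assuming Proposition \ref{rational}]
We prove the divisibility by induction on the genus. Genus zero is trivial. Let $L$ be the string link of a standard $n$-hyperbolic surface $S$, with $\gamma_1$ as its first strand. Since $n\ge3$, Proposition \ref{formula} applies. Each $L_{1j}$ is rational, and its first longitude lies in the $(n+1)$-st term of the lower central series. So $d_n$ divides every $\nu(L_{1j})$, and
\[
v_3(\partial S)\equiv v_3(K(L'))\pmod{d_n}.
\]
By Lemma \ref{remove}, $K(L')$ is isotopic to $\partial S_2$. The surface $S_2$ is standard and $n$-hyperbolic, and has smaller genus. This completes the induction.

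Conversely, let $T$ be as in Proposition \ref{rational}, with zero framings. The genus one surface with string link $T$ is $n$-hyperbolic. The knot $K(\mathbf 1)$ is trivial by Lemma \ref{remove}. So Proposition \ref{formula} gives $v_3(K(T))=\pm\nu(T)$, with a sign independent of $T$.
\end{proof}

\subsection{Almost symmetric words}
Let $F$ be the free group on $x,y$, and let $I\subset\Z[F]$ be the augmentation ideal. Let $w\mapsto\bar w$ be the automorphism that inverts $x$ and $y$. Define the homomorphism $\area:F^{(2)}\to\Z$ by $w\equiv[x,y]^{\area(w)}$ modulo $F^{(3)}$.

\begin{lem}\label{lower}
Let $n\ge2$. If $w\in F^{(2)}$ and $\bar w\equiv w$ modulo $F^{(n+1)}$, then $d_n$ divides $\area(w)$.
\end{lem}

\begin{proof}
Let $c=y^{-1}x^{-1}yx$, and write $(i,j,k)$ for the element $x^iy^jc^k$ of $F/F^{(3)}$. Then
\begin{gather*}
(i,j,k)x=(i+1,j,k+j),\qquad (i,j,k)y=(i,j+1,k),\\
\overline{(i,j,k)}=(-i,-j,k).
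\end{gather*}
Fix an integer $r$ with $1\le r<n/2$. For $p=(i,j,k)$ put
\[
\kappa(p)=\binom kr,\qquad \theta(p)=i\,\bigl(\kappa(px)-\kappa(p)\bigr).
\]
Extend $\theta$ linearly to $\Z[F]$, and let $\Theta(w)=\theta(\partial w/\partial x)\in\Z$, where $\partial/\partial x$ is the Fox derivative.

Give $i$ and $j$ weight one and $k$ weight two. Then $\theta$ is a polynomial of weight at most $2r$. Right translation by $x$ or $y$ changes a polynomial by one of smaller weight. So $\theta$ vanishes on $I^{2r+1}$. Since $n+1\ge2r+2$, we have $w-\bar w\in I^{2r+2}$, and the Fox derivative of this element lies in $I^{2r+1}$. Hence $\Theta(w)=\Theta(\bar w)$.

Now view $w$ as a path in the Cayley graph of $F/F^{(3)}$. Then $\Theta(w)$ is the sum of $\pm\theta(p)$ over the edges $p\to px$ of the path, the sign recording the direction of travel. The involution takes the edge $p\to px$ to the edge $\bar px^{-1}\to\bar p$, traversed backwards. The first coordinate of $\bar px^{-1}$ is $-i-1$, and $\kappa$ is invariant. So this edge contributes $\pm(-i-1)(\kappa(px)-\kappa(p))$ to $\Theta(\bar w)$. As $\kappa$ is constant along $y$-edges, the total telescopes:
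\[
2\Theta(w)=\Theta(w)+\Theta(\bar w)=-\kappa(w)=-\binom{-\area(w)}{r}.
\]
Thus this binomial coefficient is even whenever $1\le r<n/2$. If $\area(w)\ne0$ and $r$ is the largest power of two dividing it, the coefficient is odd. So that power of two is at least $n/2$.
\end{proof}

To show that this bound is attained we need a fact about the group ring.

\begin{lem}\label{norm}
If $\eta\in I$ and $\bar\eta\equiv\eta$ modulo $I^N$, then $\eta\equiv\xi+\bar\xi$ modulo $I^{N-1}$ for some $\xi\in I$.
\end{lem}

\begin{proof}
We may work in the completion $R=\Z\langle\!\langle X,Y\rangle\!\rangle$, where $X=x-1$ and $Y=y-1$. The series $\tau=X+\bar X=X^2-X^3+\cdots$ is invariant. The ideal $X\Z[[X]]$ is free over $\Z[[\tau]]$ with basis $X,\tau$, and hence also with basis $X,\bar X$. Let $P$ be the projection onto $\Z[[\tau]]X$ along $\Z[[\tau]]\bar X$. Then
\begin{equation}\label{proj}
f=P(f)+\overline{P(\bar f)}.
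\end{equation}
A series of order $2i+1$ or $2i+2$ lies in $\tau^iX\Z[[X]]$, which $P$ preserves. So $P$ lowers the order by at most one.

Extend $P$ continuously to $XR$ by $P(fm)=P(f)m$, for $f\in X\Z[[X]]$ and $m\in\Z+YR$. Define it symmetrically on $YR$. Since $\Z+YR$ and $\Z+XR$ are invariant under the involution, \eqref{proj} holds on $XR\oplus YR$. The extension still lowers the order by at most one. Take $\xi=P(\eta)$.
\end{proof}

\begin{lem}\label{upper}
For each $j\ge0$ there is $w\in F^{(2)}$ with $\area(w)=2^j$ and $\bar w\equiv w$ modulo $F^{(2^{j+1}+1)}$.
\end{lem}

\begin{proof}
For $j=0$ take $[x,y]$. Suppose that $w\in F^{(2)}$ and that $z=\bar ww^{-1}$ lies in $F^{(N)}$, where $N\ge3$. It suffices to find a word with twice the area that is invariant modulo $F^{(2N-1)}$.

The group $M=F^{(N)}/F^{(2N-1)}$ is abelian, and we write it additively. Conjugation makes it a module over $\Z[F]/I^{N-1}$. In $M$ we have $\bar z=-z$, and
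\[
\bar w^2w^{-2}=z\,(wzw^{-1})=(1+w)\cdot z.
\]
By Lemma \ref{norm} applied to $w-1$, and since $2=1+\bar1$, there is $\xi\in\Z[F]$ with $1+w\equiv\xi+\bar\xi$ modulo $I^{N-1}$. Let $q\in F^{(N)}$ represent $\xi\cdot z$, and put $w'=qw^2$. Then $\area(w')=2\area(w)$, and the class of $\overline{w'}\,w'^{-1}=\bar q\,(\bar w^2w^{-2})\,q^{-1}$ in $M$ is
\[
(-\bar\xi+1+w-\xi)\cdot z=0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{rational}}
Let $\Sigma$ be $\partial B$ minus the four endpoints. Let $\sigma\subset\Sigma$ be the boundary of the vertical disc that separates the two strands of $\mathbf1$. Let $\varepsilon\subset\Sigma$ be the horizontal equator. The Dehn twists $s$ and $u$ about $\sigma$ and $\varepsilon$ freely generate the pure mapping class group of $\Sigma$. For $w\in F(s,u)$, extend $w$ over $B$ and put $T_w=w(\mathbf1)$. The string links that are rational tangles are exactly the $T_w$.

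\smallskip
\noindent\emph{Step 1: every value of $\nu$ is divisible by $d_n$.}
Let $T=T_w$ satisfy the hypothesis, and put $\pi=\pi_1(B\smallsetminus T)$. Let $a,b\in\pi_1(\Sigma)$ be meridians of the two bottom endpoints, chosen in the lower hemisphere so that $ab$ represents $\varepsilon$. We use the same letters for their images under the surjection $\pi_1(\Sigma)\to\pi$.

Let $\iota$ be the half turn of $B$ about the line through the midpoints of the strands of $\mathbf1$. It acts on the middle disc as the reflection in the line through the two punctures. So its action on $\pi_1(\Sigma)$ is represented by an automorphism $\iota_*$ that inverts $a$ and $b$ in
\[
\pi_1(B\smallsetminus\mathbf1)=\pi_1(\Sigma)/\langle\!\langle\sigma\rangle\!\rangle=F(a,b).
\]

The half turn preserves $\sigma$, $\varepsilon$ and the orientation of $\Sigma$. Hence it commutes with $w$ on $\Sigma$, up to isotopy. So $w\iota w^{-1}$ is an involution of $(B,T)$ that agrees with $\iota$ on $\Sigma$, up to isotopy. It follows that $\iota_*$ descends to $\pi$. It also follows that $\pi$ has a free basis $x,y$, conjugate to $a,b$ respectively, in which
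\[
\iota_*(p)=q\,\bar p\,q^{-1}\qquad(p\in\pi)
\]
for some fixed $q\in\pi$. This form is preserved when $x$ and $y$ are conjugated simultaneously. So we may assume that $a=x$ and $b=vyv^{-1}$. By conjugating the basis by a power of $x$, and multiplying $v$ on the right by a power of $y$, we may also assume that $v\in\pi^{(2)}$.

The curve $\sigma$ surrounds the closing arc of the first strand. So it represents in $\pi$ the commutator of a meridian and a longitude of that strand, and lies in $\pi^{(n+2)}$. Hence $\iota_*$ inverts $a$ and $b$ modulo $\pi^{(n+2)}$. This says that, modulo $\pi^{(n+2)}$, the element $q$ commutes with $x$, and $v^{-1}q\bar v$ commutes with $y$.

In the free Lie ring on two generators, the kernel of the bracket with a generator consists of the multiples of that generator. Therefore
\[
q\equiv x^k,\qquad v^{-1}q\bar v\equiv y^l\pmod{\pi^{(n+1)}}
\]
for some integers $k,l$. Abelianizing gives $k=l=0$. Thus $\bar v\equiv v$ modulo $\pi^{(n+1)}$, and Lemma \ref{lower} shows that $d_n$ divides $\area(v)$.

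It remains to see that $\area(v)=\nu(T)$. The group of the plat closure is
\[
\pi/\langle\!\langle ab\rangle\!\rangle=\langle x,y\mid xvyv^{-1}\rangle,
\]
with abelianization $x\mapsto t$, $y\mapsto t^{-1}$. Write $v$ as a product of conjugates of $[x,y]^{\pm1}$. Then $\partial v/\partial x$ maps to $(1-t^{-1})m(t)$, where $m$ is a Laurent polynomial with $m(1)=\area(v)$. Differentiating the relator with respect to $x$ gives the Alexander polynomial
\[
1+(t-1)(1-t^{-1})\,m(t).
\]
This has value $1$ and derivative $0$ at $t=1$, so it is the symmetric normalization. Since $(t-1)(1-t^{-1})$ is the square of the Conway variable, $\nu(T)=m(1)=\area(v)$.

\smallskip
\noindent\emph{Step 2: every multiple of $d_n$ occurs.}
We now apply \S4.2 to $F=F(s,u)$. The tangle $T_w$ is obtained from $\mathbf1$ by inserting a braid in a collar of $\partial B$. Each letter of $w$ contributes a full twist of two strands, which one crossing change removes. So if $f$ is an invariant of order $\le d$, the linear extension of $w\mapsto f(T_w)$ vanishes on $I^{d+1}$.

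Apply this to $\nu$. For $w\in F^{(2)}$ we have $w-1\equiv-\area(w)([u,s]-1)$ modulo $I^3$. Hence $\nu(T_w)=-\area(w)\,\nu(T_{[u,s]})$. The twist $s$ fixes $\mathbf1$, and applying $u$ last does not change the plat closure. So $T_{[u,s]}$ has the same plat closure as $T_{su^{-1}}$. This is the two-bridge knot with fraction $5/2$, the figure-eight knot, which has $v_2=-1$. We conclude that
\begin{equation}\label{nuarea}
\nu(T_w)=\area(w)\qquad(w\in F^{(2)}).
\end{equation}

Take the word of Lemma \ref{upper} with $2^j=d_n$, and let $w$ be its $k$-th power, for any $k\in\Z$. Since $2d_n\ge n$, we have $\bar w\equiv w$ modulo $F^{(n+1)}$. So $T_w$ and $T_{\bar w}$ have the same invariants of order $\le n$. In particular they have the same Milnor invariants of length $\le n+1$.

On the other hand, the reflection of $B$ in its middle disc preserves $\mathbf1$, $\sigma$ and $\varepsilon$, and reverses the orientation of $\Sigma$. So it conjugates $s$ and $u$ to their inverses, and $T_{\bar w}=\overline{T_w}$. The first non-vanishing Milnor invariants of $T_w$ and $T_{\bar w}$ are therefore opposite. They are integers, so they must have length greater than $n+1$. Thus both longitudes of $T_w$ lie in $\pi_1(B\smallsetminus T_w)^{(n+1)}$. By \eqref{nuarea}, $\nu(T_w)=kd_n$. \qed

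\subsection{Braided surfaces}
\begin{proof}[Proof of Theorem \ref{C}]
Let $L$ be the pure braid of the surface, with $\gamma_1$ as its first strand. Let $L'$ be obtained by replacing that strand with a split one. Then $L=WL'$, where $W$ lies in the free group generated by the $A_{1j}$. Taking the first longitude and killing the first meridian identifies this group with the free group on the other meridians. The braids $L$ and $W$ have the same first longitude. So $W$ lies in the $(n+1)$-st term of the lower central series of the pure braid group.

Doubling all strands is a homomorphism of pure braid groups. Hence $K(L)$ and $K(L')$ differ by a braid in the $(n+1)$-st term of the lower central series. By Stanford's theorem \cite[Theorem 1]{S}, two such knots have the same invariants of orders $\le n$. By Lemma \ref{remove}, $K(L')$ is isotopic to $\partial S_2$. The surface $S_2$ is again standard, braided and $n$-hyperbolic, so the first claim follows by induction on the genus.

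For the second claim let $n=2g-2$ with $g\ge2$. Attach $g$ handles with consecutive feet, in the order of their indices. Name the strands by their circles, and put
\[
C_i=[A_{\gamma_1\gamma_i},A_{\gamma_1\beta_i}],\qquad
L=[\cdots[[A_{\gamma_1\beta_1},C_2],C_3],\dots,C_g].
\]
This is a commutator of weight $n+1$. So its Milnor invariants of length $\le n+1$ vanish, and the surface is $n$-hyperbolic.

We have $Z(L)=1+h^{n+1}\omega+O(h^{n+2})$, where $\omega$ is the same bracket in the chords $t_{ij}$. Each strand carries one leg of $\omega$. Apply \eqref{handle} to every handle, and \eqref{pauli} to the handles $2,\dots,g$. This gives
\[
\Phi_0(\omega)=\pm\frac{4^{g-1}}2\sum_{a_1,\dots,a_g}
\tr\Bigl(\bigl[\ad e_{a_g}\cdots\ad e_{a_2}(e_{a_1}),\,e_{a_1}\bigr]\,e_{a_2}\cdots e_{a_g}\Bigr).
\]
For any endomorphism $Q$ of $\g$, invariance of the trace form gives
\[
\sum_a[Qe_a,e_a]=\sum_c\tr_\g(\ad e_c\circ Q)\,e_c .
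\]
Each $\ad e_a$ is skew-symmetric, so reversing the order of the factors under $\tr_\g$ only changes a sign. The sum in the formula for $\Phi_0(\omega)$ is therefore $\pm\tr(\Omega^g)$, where $\Omega=\sum_a\ad e_a\otimes e_a$ acts on $\g\otimes\C^2$. The Casimir element $\sum e_a^2$ acts by $\frac32$, $4$ and $\frac{15}2$ on the irreducible modules of dimensions $2$, $3$ and $4$. So $\Omega$ has the eigenvalue $1$ with multiplicity four and $-2$ with multiplicity two. Thus
\[
\Phi_0(\omega)=\pm4^{g-1}\bigl(2+(-2)^g\bigr)\ne0,
\]
and the coefficient of $h^{n+1}$ in $V_{K(L)}(e^h)$ is not zero.
\end{proof}

\begin{remark}
Our two families of examples contradict different steps of the argument in \cite{KL}. The genus one knots of Theorem \ref{B} contradict Proposition 4.4 there, which straightens a band whose push-off lies deep in the lower central series. In the surfaces of Theorem \ref{A} the first band is already straight, and what fails is the induction on the genus in the proof of Theorem 4.2 there. Compressing along $\gamma_1$ leaves the other two handles joined by the band $\beta_1$, which is not the same as deleting the first handle.

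Two questions are not settled here. We do not know whether a knot that bounds a standard $n$-hyperbolic surface for every $n$ can have a non-zero invariant of order four or more. Nor do we decide the other implication in the conjecture of \cite{KL}, that a knot with trivial Vassiliev invariants is $n$-hyperbolic for all $n$. That implication holds trivially if Vassiliev invariants detect the unknot.
\end{remark}

\begin{thebibliography}{LM2}

\bibitem[BN]{BN} D. Bar-Natan, \emph{Vassiliev homotopy string link invariants}, J. Knot Theory Ramifications 4 (1995), 13--32.

\bibitem[C]{C} J. Conant, \emph{A knot bounding a grope of class $n$ is $\lceil n/2\rceil$-trivial}, arXiv:math/9907158.

\bibitem[CT]{CT} J. Conant and P. Teichner, \emph{Grope cobordism of classical knots}, Topology 43 (2004), 119--156.

\bibitem[HL]{HL} N. Habegger and X.-S. Lin, \emph{On link concordance and Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. 30 (1998), 419--428.

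\bibitem[HM]{HM} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology 39 (2000), 1253--1289.

\bibitem[Ha]{Ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.

\bibitem[I]{I} T. Ito, \emph{Cosmetic crossing conjecture for genus one knots with non-trivial Alexander polynomial}, arXiv:2102.09116.

\bibitem[KL0]{KL0} E. Kalfagianni and X.-S. Lin, \emph{Regular Seifert surfaces and Vassiliev knot invariants}, arXiv:math/9804032.

\bibitem[KL]{KL} E. Kalfagianni and X.-S. Lin, \emph{Seifert surfaces, commutators and Vassiliev invariants}, arXiv:0709.1689.

\bibitem[LM1]{LM1} T. Q. T. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. 102 (1996), 41--64.

\bibitem[LM2]{LM2} T. Q. T. Le and J. Murakami, \emph{Parallel version of the universal Vassiliev--Kontsevich invariant}, J. Pure Appl. Algebra 121 (1997), 271--291.

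\bibitem[Me]{Me} J.-B. Meilhan, \emph{On Vassiliev invariants of order two for string links}, J. Knot Theory Ramifications 14 (2005), 665--687.

\bibitem[Mi]{Mi} J. Milnor, \emph{Isotopy of links}, in: Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280--306.

\bibitem[O]{O} T. Ohtsuki, \emph{On the $2$-loop polynomial of knots}, Geom. Topol. 11 (2007), 1357--1475.

\bibitem[S]{S} T. Stanford, \emph{Braid commutators and Vassiliev invariants}, Pacific J. Math. 174 (1996), 269--276.

\end{thebibliography}

\end{document}
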